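\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title[The moment problem for indecomposable polynomials]
{A short solution of the moment problem for indecomposable polynomials.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction.}

This note concerns the polynomial moment problem: {\it given a non-constant
$P\in\C[z]$ and points $a\neq b$ with $P(a)=P(b)$, find all $q\in\C[z]$
for which}
\begin{equation}\tag{$*$}\label{mom}
\int_a^b P^k(z)\,q(z)\dd z=0,\qquad k=0,1,2,\dots
\end{equation}

The question comes from the work of Briskin, Fran\c{c}oise and Yomdin on
centers of the Abel equation \cite{bfy}. Let $Q$ be a primitive of $q$.
A change of variable shows that \eqref{mom} holds if $P$ and $Q$ are both
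polynomials in some polynomial $W$ with $W(a)=W(b)$. Christopher \cite{c}
proved the converse when $P'(a)P'(b)\neq0$. Pakovich showed that the converse
is false in general \cite{p1}, but true when $P$ is {\it indecomposable},
that is, not a composition of two polynomials of degree greater than one
\cite{p2}. Our purpose is to give a short elementary proof of this last result.

\begin{thm}[Pakovich]\label{t1}
Let $P\in\C[z]$ be indecomposable, and let $P(a)=P(b)$ with $a\neq b$.
If $q\in\C[z]$ satisfies \eqref{mom}, then its primitive $Q$ is a
polynomial in $P$.
\end{thm}

The proof in \cite{p2} obtains a linear relation between the branches of
$Q(P^{-1})$ from a planar graph and the boundary behaviour of Cauchy type
integrals. It then treats prime and composite degrees separately. The composite
case rests on Schur's theorem that a primitive group of composite degree
with a full cycle is doubly transitive \cite[Theorem 25.3]{wi}, a substantial
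result whose proofs are surveyed in \cite{wil}. The relation was later derived
in other ways in \cite{pry} and \cite{p3}. Theorem \ref{t1} also follows from
the complete solution of the problem by Pakovich and Muzychuk \cite{pm}, which
uses Schur rings and is considerably longer.

Here the relation is read off from a partial fraction expansion, and Schur's
theorem is replaced by the following observation, which is valid in every
degree. If $P$ is indecomposable, the orthogonal projection onto the space of
rational relations sends each difference $e_i-e_j$ of basis vectors to an
{\it integer} vector. But $e_i-e_j$ is already a shortest non-zero integer
vector with coordinate sum zero, so the projection either kills it or fixes it.
Besides linear algebra and basic function theory, the proof uses only the
irreducibility of cyclotomic polynomials over $\Q$.

The first two of our three lemmas also give the other theorem of \cite{p2},
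with no distinction between regular and critical values. Write $d_a$ and $d_b$
for the multiplicities of $a$ and $b$ as roots of $P(z)-P(a)$.

\begin{thm}[Pakovich]\label{t2}
Let $P,Q\in\C[z]$, with $P$ non-constant, and let $P(a)=P(b)$ with $a\neq b$.
Assume that
$$\int_a^b P^k(z)\,Q^l(z)\,Q'(z)\dd z=0,\qquad k\geq0,\quad
0\leq l\leq d_a+d_b-2.$$
Then $P,Q\in\C[W]$ for some polynomial $W$ with $W(a)=W(b)$.
\end{thm}

The statements of the three lemmas are known, and we prove each of them in full.
Lemma \ref{l1} is the relation of \cite{p2} mentioned above. Logarithmic
branching at the ends of the path of integration was exploited in \cite{pry},
and M\"uger and Tuset \cite{mt} used partial fractions and the continuation
of logarithms to study the moments $\int_0^1 f^k$. Lemma \ref{l2} and its method
are classical and go back to Ritt \cite{ri}. Lemma \ref{l3} follows from
Schur's theorem in composite degree, and is a special case of the results
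of \cite[Section 3]{pm}. Describing invariant subspaces by the eigenvectors of
the cycle is Burnside's idea (see \cite{wil}), and subgroups of prime order
also play a role in the arguments of Schur and Wielandt. The contribution of
this note is the proof of Lemma \ref{l3} by integrality and length, which we
have not found in the literature.

\section{Proofs.}

\subsection{Lemmata about branches of $P^{-1}$.}

Put $n=\deg P$ and $t_0=P(a)=P(b)$. Near infinity $P$ is the $n$-th power of a
conformal map. Hence, in a half-plane $U=\{{\rm Re}\,t>R\}$ with $R$ large, the
branches $z_j(t)$ of $P^{-1}(t)$ can be indexed by $j\in\Z/n$ so that
\begin{equation}\label{inf}
z_j(t)\sim c\,\varepsilon^j t^{1/n}\quad (t\to\infty),\qquad
\varepsilon=e^{2\pi\sqrt{-1}/n},\quad c\neq0,
\end{equation}
and so that continuation around a large circle permutes them by the cycle
$\sigma\colon j\mapsto j+1$. Let $G$ be the monodromy group, that is, the group
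of all permutations of $\Z/n$ induced by loops avoiding the critical values of
$P$. Thus $\sigma\in G$.

Fix a path $\gamma$ from $U$ to $t_0$ which, before its end point, meets neither
$t_0$ nor a critical value. Let $A$ and $B$ be the sets of indices $j$ for which
$z_j$ tends along $\gamma$ to $a$ and to $b$ respectively. These sets are
disjoint, and $|A|=d_a$, $|B|=d_b$.

\begin{lem}\label{l1}
If $q=Q'$ satisfies \eqref{mom}, then
\begin{equation}\label{rel}
\frac1{d_a}\sum_{j\in A}Q(z_j(t))=\frac1{d_b}\sum_{j\in B}Q(z_j(t)).
\end{equation}
\end{lem}

\begin{proof}
Put $w_j=Q(z_j)$, so that $w_j'=q(z_j)/P'(z_j)$. The partial fraction expansion
in $z$ reads
$$\frac{q(z)}{P(z)-t}=S(z,t)+\sum_j\frac{w_j'(t)}{z-z_j(t)},
\qquad S\in\C[z,t].$$
Integrate over $[a,b]$ for large $t\in U$. Expanding in powers of $1/t$ and
using \eqref{mom}, we see that the left side gives zero. So, for suitable
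branches of the logarithm,
\begin{equation}\label{log}
\sum_j w_j'(t)\,\log\frac{z_j(t)-b}{z_j(t)-a}
\end{equation}
is a polynomial in $t$.

Continue \eqref{log} along $\gamma$ to a small circle centered at $t_0$, and then
$N=n!$ times counterclockwise around this circle. During these $N$ turns each
$z_j$ describes a closed curve near a root of $P(z)-t_0$. Near $a$, the function
$P(z)-t_0$ is $(z-a)^{d_a}$ times a non-vanishing analytic function. Hence the
curve winds $N/d_a$ times around $a$ if $j\in A$, and zero times otherwise.
The same holds with $b$ and $B$. Therefore \eqref{log} changes by
$$2\pi\sqrt{-1}\,N\Bigl(\frac1{d_b}\sum_{j\in B}w_j'
-\frac1{d_a}\sum_{j\in A}w_j'\Bigr).$$
A polynomial does not change, so the two sides of \eqref{rel} differ by a
constant. Letting $t\to t_0$ along $\gamma$, we find that this constant is
$Q(a)-Q(b)$, which is zero by \eqref{mom} with $k=0$.
\end{proof}

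\begin{lem}\label{l2}
Let $\approx$ be a $G$-invariant equivalence relation on $\Z/n$, and let $d$ be
the size of its classes. Let $\mathcal R$ be the algebra of all $F\in\C[z]$ such
that $F(z_i)=F(z_j)$ whenever $i\approx j$. Then $\mathcal R=\C[W]$ for a
polynomial $W$ of degree $d$.
\end{lem}

\begin{proof}
The relation is invariant under $\sigma$, so its classes are the cosets of the
subgroup generated by $n/d$. If $F\in\mathcal R$ has degree $m$, then
$F(z_{n/d})=F(z_0)$ and \eqref{inf} give $\varepsilon^{mn/d}=1$. Thus $d$
divides $m$.

Let $z$ be a point such that $t=P(z)$ is not a critical value. Continue the
branches from $U$ to $t$, take the index $i$ with $z_i(t)=z$, and put
$W(z)=\prod_{j\approx i}z_j(t)$. By $G$-invariance this does not depend on the
path of continuation. The function $W$ is analytic outside a finite set and
bounded on bounded sets, and $|W(z)|\sim|z|^d$ at infinity. So it is a
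polynomial of degree $d$, and by construction it lies in $\mathcal R$. The
degree of any non-constant $F\in\mathcal R$ can now be lowered by subtracting a
multiple of a power of $W$. Hence $\mathcal R=\C[W]$.
\end{proof}

\subsection{Lemma about invariant subspaces.}

A transitive permutation group is {\it primitive} if the only equivalence
relations it preserves are equality and the relation with a single class.
Permutations of $\Z/n$ act on $\Q^n$ by permuting the standard orthonormal
basis $e_j$, $j\in\Z/n$.

\begin{lem}\label{l3}
Let $G$ be a primitive permutation group on $\Z/n$ containing $\sigma$. Let
$M\subset\Q^n$ be a non-zero $G$-invariant subspace consisting of vectors with
coordinate sum zero. Then $e_i-e_j\in M$ for all $i,j$.
\end{lem}

\begin{proof}
Let $E$ be the orthogonal projection of $\Q^n$ onto $M$. It commutes with $G$.
For $d\mid n$, let $T_d=\frac1d\sum_{l=0}^{d-1}\sigma^{ln/d}$ be the average over
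the subgroup of order $d$ in $\langle\sigma\rangle$. We first show that
\begin{equation}\label{av}
E=\sum_{d\mid n}c_d\,T_d\qquad\text{with } c_d\in\Z.
\end{equation}
Since $E$ commutes with $\sigma$, it is a circulant matrix: $E=f(\sigma)$ with
$f\in\Q[x]$. Take an eigenvector of $\sigma$ in $\C^n$ whose eigenvalue $\zeta$
has order $m$. On it $E$ acts by $f(\zeta)\in\{0,1\}$, and this value depends only
on $m$, because the $m$-th cyclotomic polynomial is irreducible over $\Q$. Call
it $\chi(m)$. On the same vector $T_d$ acts by $1$ if $d$ divides $n/m$, and by
$0$ otherwise. So \eqref{av} amounts to the equations
$\sum_{d\mid n/m}c_d=\chi(m)$, $m\mid n$. This system is triangular with ones on
the diagonal, and therefore has a solution in integers.

Let $p$ be a prime factor of $n$. Write $i\approx j$ if the coordinates of
$E(e_i-e_j)$ have denominators prime to $p$. This is a $G$-invariant equivalence
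relation. If $p\mid d$, then the subgroup of order $d$ contains $\sigma^{n/p}$,
and so $T_d(e_0-e_{n/p})=0$. If $p\nmid d$, then the entries of $T_d$ have
denominators prime to $p$. Hence $0\approx n/p$ by \eqref{av}, and primitivity
forces $i\approx j$ for all $i,j$. By \eqref{av} no other primes can occur in the
denominators. Thus {\it all the vectors $E(e_i-e_j)$ have integer coordinates.}

Choose a non-zero $v\in M$, and suppose that $v_i\neq v_j$. The vector
$u=E(e_i-e_j)$ is non-zero, since its scalar product with $v$ is $v_i-v_j$. Its
coordinates are integers with sum zero, so $|u|^2\geq2=|e_i-e_j|^2$. An
orthogonal projection onto $M$ strictly shortens every vector outside $M$.
Therefore $e_i-e_j\in M$. If instead $v_i=v_j$, there is an index $k$ with
$v_k\neq v_i$, because $v$ is not constant. Then
$e_i-e_j=(e_i-e_k)+(e_k-e_j)\in M$.
\end{proof}

\subsection{Proof of theorem \ref{t2}.}

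For every polynomial $F$ of degree less than $d_a+d_b$, the derivative of
$F\circ Q$ satisfies \eqref{mom}. By Lemma \ref{l1}, for each $t\in U$ the mean of
$F(Q(z_j(t)))$ over $A$ equals its mean over $B$. It follows that the sets
$\{Q(z_j(t)):j\in A\}$ and $\{Q(z_j(t)):j\in B\}$ intersect, since otherwise we
could choose $F$ by interpolation to be $1$ on the first and $0$ on the second.
(This is a form of the Vandermonde argument of \cite{p2}.) As $t$ is arbitrary,
$Q(z_r)=Q(z_s)$ identically for some $r\in A$ and $s\in B$.

Apply Lemma \ref{l2} with $i\approx j$ meaning $Q(z_i)=Q(z_j)$. It gives a
polynomial $W$ with $P,Q\in\C[W]$ and $W(z_r)=W(z_s)$. Letting $t\to t_0$ along
$\gamma$, we obtain $W(a)=W(b)$. \qed

\subsection{Proof of theorem \ref{t1}.}

The algebra $\mathcal R$ of Lemma \ref{l2} always contains $P$. Since $P$ is
indecomposable, the only possible class sizes are $d=1$ and $d=n$, so the
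monodromy group $G$ is primitive. Consider the space
$$M=\Bigl\{v\in\Q^n:\ \sum_j v_j=0,\quad \sum_j v_j\,Q(z_j(t))\equiv0\Bigr\}.$$
It is $G$-invariant by analytic continuation, and non-zero by Lemma \ref{l1}.
By Lemma \ref{l3}, $Q(z_i)=Q(z_j)$ for all $i,j$. Lemma \ref{l2} with $d=n$ now
gives $P,Q\in\C[W]$ with $\deg W=\deg P$. Hence $Q\in\C[W]=\C[P]$. \qed

\end{document}
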